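# A short proof of the multifractal spectrum of Boltzmann processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu determined the multifractal spectrum of the velocity of a typical particle in the homogeneous Boltzmann equation without cutoff. We give a short, self-contained proof, based on two first-moment estimates and a coin-tossing construction. Two further lemmas give Xu's results on the position process and extend them from hard potentials to Maxwellian and moderately soft potentials.

## 1. Results

Let $\nu\in(0,1)$ and $\gamma\in(-1,1)$, with $\gamma+\nu>0$. Let $\beta$ be measurable, with
$$c_0\theta^{-1-\nu}\le\beta(\theta)\le C_0\theta^{-1-\nu}\quad\text{on }(0,\pi/2],\qquad c_0>0.$$
Let $(f_t)$ be a weak solution of the homogeneous Boltzmann equation with collision kernel $|v-v_*|^\gamma\beta(\theta)$, and assume that $f_0$ is not a Dirac mass. We use only two properties of these probability measures on $\mathbb R^3$, both immediate from the definition [11, Definition 1.1]:

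- Their mean and second moment are finite and constant in time.
- They are weakly continuous in time, since the equation writes $\int\phi\,df_t$ as an indefinite integral for every bounded Lipschitz $\phi$.

Let $N$ be an $(\mathcal F_t)$-Poisson measure on $[0,1]\times\mathbb R^3\times(0,\pi/2]\times[0,2\pi)\times[0,\infty)$ with intensity $ds\,f_s(dv)\,\beta(\theta)d\theta\,d\varphi\,du$. A *Boltzmann process* is a càdlàg adapted solution of
$$V_t=V_0+\int_0^t\!\!\int \mathbf a(V_{s-},v,\theta,\varphi)\,\mathbf 1_{\{u\le|V_{s-}-v|^\gamma\}}\,N(ds,dv,d\theta,d\varphi,du).\tag{1}$$
Here $\mathbf a$ is the change of velocity in a collision. We need only its size,
$$|\mathbf a(w,v,\theta,\varphi)|=|w-v|\sin(\theta/2).$$
The *position process* is $X_t=\int_0^tV_s\,ds$. Our results hold for every Boltzmann process. The additional moment assumptions in [11] serve only to guarantee that one exists [6].

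For a bounded function $g$ on $[0,1]$ and $\alpha>0$, write $g\in C^\alpha(t)$ if $|g(s)-P(s)|\le C|s-t|^\alpha$ for some $C$ and some polynomial $P$ of degree less than $\alpha$. It is equivalent to require this near $t$ or on all of $[0,1]$. Put
$$h_g(t)=\sup\{\alpha:g\in C^\alpha(t)\},\qquad E_g(h)=\{t\in[0,1]:h_g(t)=h\},$$
with $\sup\emptyset=0$. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$.

**Theorem 1.** *Almost surely, $h_V\le1/\nu$ everywhere, and $\dim E_V(h)=\nu h$ for all $h\in[0,1/\nu]$.*

Integration gives $h_X\ge1+h_V$. Let $E^{\rm cusp}(h)$ be the part of $E_V(h)$ where equality holds, and let $E^{\rm osc}(h)$ be the rest.

**Theorem 2.** *Almost surely, the following hold.*

*(a) $1\le h_X\le1+1/\nu$ everywhere.*

*(b) $\dim E^{\rm osc}(h)\le2\nu h-1$ for all $h\in[1/(2\nu),1/\nu)$, and $E^{\rm osc}(h)=\emptyset$ for all other $h$.*

*(c) $\dim E^{\rm cusp}(h)=\dim E_X(1+h)=\nu h$ for all $h\in[0,1/\nu]$.*

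### Previous work and what is new

Theorem 1 is the main theorem of Xu [11, Theorem 1.7]. For $\gamma>0$, Theorem 2 is also due to Xu [11, Theorems 1.8 and 1.10]. Xu follows the work of Jaffard [8] and Balança [1] on Lévy processes: first compute the exponent at every time, then apply a ubiquity theorem. Yang [12] uses the same scheme for a class of one-dimensional jump diffusions, which does not include (1). One ingredient, the mass transference principle, has since received a simpler proof [4]. I know of no other proof of Xu's theorems.

The new contributions are the proof and the case $\gamma\le0$ of Theorem 2. We never need a formula for the exponent at every time. The only stochastic calculus we use is the compensation formula.

| Ingredient in [11] | Replacement here |
|---|---|
| Full-support theorem for $f_t$ [6] | Conservation of variance |
| Exponential moments and a uniform modulus for small jumps | Markov's inequality |
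| Thinning to an exact Poisson measure, then Shepp's theorem [10] | A union bound |
| Mass transference principle [2] | Coin tossing |
| Wavelet criterion, for $X$ | One finite difference |

Several ideas are borrowed. The truncation in Section 2 is essentially Xu's, and inequality (7) is Jaffard's [8]. The coin tossing is a form of the classical Cantor set and mass distribution method [5]. Using the upper bound on the spectrum to discard overly singular points is standard in generic multifractal analysis [3, 9]. The role of isolated jumps and close pairs in Section 5 comes from [1, 11]. Lemma 7 adapts the first-passage argument behind the Hoffmann-Jørgensen inequality [7].

Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2. The positive constants $c,C$ may change from line to line. In pathwise arguments they may depend on the path and on the time under study.

## 2. Two estimates on the jumps

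Fix an integer $L$ and put $W_s=V_{s-}\mathbf 1_{\{|V_{s-}|\le L\}}$. Define $Y$ by the right side of (1), with $W_s$ in place of $V_{s-}$. Then $Y=V$ on the event $\{\sup_{[0,1]}|V|\le L\}$. Càdlàg paths are bounded, so it suffices to prove both theorems for $Y$ and its primitive.

Almost surely $N$ has at most one atom at each time, and a fixed time almost surely carries none. Let $\Delta_s$ be the contribution to $Y$ of the atom at time $s$, or $0$ if there is none.

Let $I=(a,b]\subset[0,1]$, and let $\mathbb P_a,\mathbb E_a$ denote conditioning on $\mathcal F_a$. For predictable $H\ge0$ and Borel $\psi\ge0$ with $\psi(0)=0$, the compensation formula reads
$$\mathbb E_a\sum_{s\in I}H_s\,\psi(|\Delta_s|)=\mathbb E_a\int_a^bH_s\int\psi(y)\,K_s(dy)\,ds.\tag{2}$$
Here $K_s$ is the measure on $(0,\infty)$ given, with $z=|W_s-v|$, by
$$K_s((x,\infty))=2\pi\int_{\{z>0\}}f_s(dv)\,z^\gamma\int_0^{\pi/2}\mathbf 1_{\{z\sin(\theta/2)>x\}}\,\beta(\theta)\,d\theta .$$

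**Lemma 3.** *There are deterministic $c,C,x_0>0$ such that, for all $s$,*
$$K_s((x,\infty))\le Cx^{-\nu}\quad(x>0),\qquad K_s((x,\infty))\ge cx^{-\nu}\quad(0<x\le x_0).\tag{3}$$

*Proof.* We have $\theta/4\le\sin(\theta/2)\le\theta$. The inner integral therefore involves only $\theta>x/z$, and is at most $C(z/x)^\nu$. Since $0<\gamma+\nu<2$, we have $z^{\gamma+\nu}\le1+2L^2+2|v|^2$. This proves the upper bound.

The variance is conserved, so no $f_s$ is a Dirac mass. The continuous function $s\mapsto\iint\min(|v-v'|,1)f_s(dv)f_s(dv')$ is thus at least some $4\rho>0$ on $[0,1]$. For every $w$, the triangle inequality gives
$$4\rho\le2\int\min(|v-w|,1)\,f_s(dv)\le2\rho+2f_s(|v-w|>\rho).$$
Hence $f_s(z>\rho)\ge\rho$. If $z>\rho$ and $x\le x_0:=\rho/8$, the inner integral includes all $\theta\in(4x/z,8x/z)$, so it is at least $c(z/x)^\nu$. Since $z^{\gamma+\nu}\ge\rho^{\gamma+\nu}$, the lower bound follows. ∎

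Nothing more about the Boltzmann equation will be used. As $\nu<1$, (3) gives
$$\int\min(y/x,1)\,K_s(dy)=\frac1x\int_0^xK_s((y,\infty))\,dy\le Cx^{-\nu}.\tag{4}$$
Taking $x=1$ shows that $\sum_s|\Delta_s|<\infty$ almost surely. So $Y_t=V_0+\sum_{s\le t}\Delta_s$ is well defined. Set
$$S(I)=\sum_{s\in I}|\Delta_s|,\qquad M(I)=\max_{s\in I}|\Delta_s|.$$

**Lemma 4.** *Let $I=(a,b]$, $x>0$ and $\lambda=|I|x^{-\nu}$. Then*
$$\text{(i)}\quad\mathbb P_a(S(I)>x)\le C\lambda,\qquad\qquad\text{(ii)}\quad\mathbb P_a(M(I)>x)\ge\frac{c\lambda}{1+c\lambda}\quad\text{if }x\le x_0.$$

*Proof.* (i) If $S(I)>x$, then $\sum_{s\in I}\min(|\Delta_s|/x,1)\ge1$. Apply Markov's inequality, (2) and (4).

(ii) In (2), take $H_s=\mathbf 1_{\{M((a,s))\le x\}}$ and $\psi=\mathbf 1_{(x,\infty)}$. The sum counts only the first jump exceeding $x$, so the left side is $q:=\mathbb P_a(M(I)>x)$. Since $H_s\ge\mathbf 1_{\{M(I)\le x\}}$, (3) gives $q\ge c\lambda(1-q)$. ∎

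## 3. Two counting lemmas

Write $B(t,r)=[t-r,t+r]\cap[0,1]$. A *dyadic interval of generation $n$* is an interval $[i2^{-n},(i+1)2^{-n}]\subset[0,1]$.

**Lemma 5.** *Let $\Phi(I)\ge0$ be a random, increasing function of the interval $I\subset[0,1]$. Suppose that, for some $j\ge1$, we have $\mathbb P(\Phi(I)>x)\le C(|I|x^{-\nu})^j$ for all $I$ and all $x>0$. Then almost surely, for every $h>0$, the set*
$$G_\Phi(h)=\{t:\ \Phi(B(t,r))\text{ is not }O(r^h)\text{ as }r\to0\}$$
*has dimension at most $D=1-j(1-\nu h)$, and is empty if $D<0$.*

*Proof.* The set increases with $h$, so it suffices to treat a fixed rational $h$. Call $B(i2^{-n},2^{1-n})$, where $0\le i\le2^n$, *heavy* if its $\Phi$-value exceeds $2^{-nh}$. Every $B(t,2^{-n})$ lies in one of these $2^n+1$ balls. Hence each point of $G_\Phi(h)$ lies in a heavy ball for infinitely many $n$.

The number $N_n$ of heavy balls has mean at most $C2^{nD}$. So almost surely $\sum_nN_n2^{-n\sigma}<\infty$ for every rational $\sigma>D$. If $D\ge0$, it follows that $G_\Phi(h)$ has zero $\sigma$-dimensional Hausdorff measure. If $D<0$, taking $\sigma=0$ shows that only finitely many balls are heavy. ∎

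**Lemma 6.** *Suppose that each sufficiently short interval $J=(a,b]\subset[0,1]$ is assigned an event $A_J\in\mathcal F_b$ with $\mathbb P_a(A_J)\ge q$, where $q>0$ is constant. Then almost surely, for all large $n$, every dyadic interval of generation $n$ contains an interval $J$ of length $\ell_n:=n^{-2}2^{-n}$ for which $A_J$ occurs.*

*Proof.* Cut each dyadic interval into $n^2$ equal parts. By successive conditioning, all of its parts fail with probability at most $(1-q)^{n^2}$. Since $\sum_n2^n(1-q)^{n^2}<\infty$, the Borel–Cantelli lemma applies. ∎

## 4. Proof of Theorem 1

Since $|Y_s-Y_t|\le S(B(t,|s-t|))$, we have $\{h_Y\le h\}\subset G_S(h')$ for all $h'>h$. Lemma 4(i) and Lemma 5 with $j=1$ give, almost surely,
$$\dim\{t:h_Y(t)\le h\}\le\nu h\qquad\text{for all }h\ge0.\tag{5}$$
Next apply Lemma 6 to $A_J=\{M(J)>|J|^{1/\nu}\}$, using Lemma 4(ii) with $\lambda=1$. Almost surely, for all large $n$,
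$$M(I)>\ell_n^{1/\nu}=2^{-n/\nu+o(n)}\qquad\text{for every dyadic interval $I$ of generation }n.\tag{6}$$
Fix a path satisfying (5) and (6). The rest of the argument concerns this one path, so it applies to all $h$ at once.

**The range of exponents.** Polynomials are continuous, so
$$Y\in C^\alpha(t)\quad\Longrightarrow\quad|\Delta_s|\le C|s-t|^\alpha\ \text{ for all }s.\tag{7}$$
By (6), every $t$ lies within $2^{-n}$ of a jump larger than $2^{-n/\nu+o(n)}$. Hence $h_Y\le1/\nu$ everywhere. Jump times have exponent $0$, so $\dim E_Y(0)=0$ by (5).

**The lower bound.** Let $0<h\le1/\nu$ and $d=\nu h\in(0,1]$. In view of (5), it remains to prove that $\dim E_Y(h)\ge d$. We choose the binary digits of a point by tossing a coin, except during occasional stretches in which we follow a large jump.

Take $m_0\ge1$ such that (6) holds for $n\ge m_0$. For $k\ge1$, put
$$n_k=(k+1)m_{k-1},\qquad m_k=\lfloor n_k/d\rfloor,$$
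so that $m_{k-1}<n_k\le m_k$. Construct dyadic intervals $[0,1]=I_0\supset I_1\supset\cdots$, each a half of its predecessor, as follows.

- On reaching $I_{n_k}$, let $s_k$ be the time of its largest jump. For $n_k<n\le m_k$, let $I_n$ be the half of $I_{n-1}$ containing $s_k$. Break all ties to the left.
- For every other $n$, choose $I_n$ by tossing a fair coin.

Let $T$ be the common point of the $I_n$, and let $\mu$ be its law.

For every outcome of the tosses, $|T-s_k|\le2^{-m_k}$. Also, by (6),
$$|\Delta_{s_k}|>2^{-n_k/\nu+o(n_k)}=2^{-hm_k+o(m_k)}.$$
Thus $h_Y(T)\le h$ always, by (7).

Now let $n_k\le n<n_{k+1}$. Since $n_k\ge d\min(n,m_k)$, the number of steps among the first $n$ that use no coin is at most
$$m_{k-1}+\min(n,m_k)-n_k\le\frac n{k+1}+(1-d)n.$$
The interval $I_n$ determines all tosses made so far, so each of its values has probability at most $2^{-dn+o(n)}$. An interval of length at most $2^{-n}$ meets at most three dyadic intervals of generation $n$. Therefore, for every $\sigma\in(0,d)$,
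$$\mu(U)\le C_\sigma|U|^\sigma\qquad\text{for all intervals }U.$$
Summing over covers shows that every set of dimension less than $d$ is $\mu$-null.

By (5), $\{h_Y<h\}$ is a countable union of such sets. Hence $h_Y(T)=h$ almost surely. So $E_Y(h)$ is not $\mu$-null, and $\dim E_Y(h)\ge d$. This proves Theorem 1. ∎

The construction can start from any dyadic interval, after increasing $m_0$. The spectrum is therefore the same on every nondegenerate subinterval of $[0,1]$.

## 5. Proof of Theorem 2

Put $Z_t=\int_0^tY_s\,ds$, and fix an integer $p>1/\nu$. Nearby jumps may cancel in the integral. We control this through the total size of all jumps but the largest,
$$R(I)=S(I)-M(I)=\min_{s\in[0,1]}S(I\setminus\{s\}).$$
The last expression shows that $R$ increases with $I$.

**Lemma 7.** *For $I=(a,b]$ and $x>0$, we have $\mathbb P_a(R(I)>x)\le C(|I|x^{-\nu})^2$.*

*Proof.* Let $H_s=\mathbf 1_{\{S((a,s))>x\}}$, which is predictable. Suppose that $R(I)>2x$, and let $\tau=\inf\{t:S((a,t])>x\}$. Then $S((a,\tau))\le x$, so $S((\tau,b])>x$. Since $H=1$ on $(\tau,b]$, we get $\sum_{s\in I}H_s\min(|\Delta_s|/x,1)\ge1$. By (2), (4) and Lemma 4(i),
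$$\mathbb P_a(R(I)>2x)\le Cx^{-\nu}|I|\;\mathbb P_a(S(I)>x)\le C(|I|x^{-\nu})^2.$$
Now replace $x$ by $x/2$. ∎

The next lemma is the analogue of (7) for $Z$.

**Lemma 8.** *If $Z\in C^{1+\alpha}(t)$ with $0<\alpha\le p$, there is $C$ such that, for all $U=[s-r,s+r]\subset[0,1]$ with $r>0$,*
$$|\Delta_s|\le2^pR(U)+Cr^{-1}(|s-t|+r)^{1+\alpha}.\tag{8}$$

*Proof.* If $|\Delta_s|<M(U)$, then $|\Delta_s|\le R(U)$ and we are done. Otherwise $R(U)=S(U\setminus\{s\})$. Put $\delta=r/p$ and
$$y_i=\frac{Z_{s+i\delta}-Z_{s+(i-1)\delta}}{\delta}\quad(0\le i\le p),\qquad Q=\sum_{i=0}^p(-1)^i\binom pi y_i.$$
Each $y_i$ is an average of $Y$ on one side of $s$. So $|y_0-Y_{s-}|\le R(U)$, and $|y_i-Y_s|\le R(U)$ for $i\ge1$. The coefficients in $Q$ sum to zero, whence $|Q+\Delta_s|\le2^pR(U)$.

The polynomial $P$ approximating $Z$ at $t$ has degree at most $p$. If $Z$ is replaced by $P$, then $y_i$ becomes a polynomial in $i$ of degree less than $p$, and $Q$ vanishes. Hence $|Q|\le2^{p+1}\delta^{-1}\sup_U|Z-P|$, which gives (8). ∎

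**Proof of (a).** The lower bound holds because $Z$ is Lipschitz. For the upper bound, let $\lambda>0$. Given $J=(a,b]$, let $J'$ be its middle third, let $x_J=(|J|/\lambda)^{1/\nu}$, and put
$$A_J=\{M(J')>x_J,\ \ R(J)\le2^{-p-1}x_J\}.$$
For short $J$, Lemmas 4(ii) and 7 give
$$\mathbb P_a(A_J)\ge\frac{c\lambda}{3+c\lambda}-C\lambda^2.$$
Fix $\lambda$ so small that this is positive, and fix a path satisfying the conclusion of Lemma 6.

Suppose that $Z\in C^{1+\alpha}(t)$ with $0<\alpha\le p$. For large $n$, take the interval $J$ given by Lemma 6 inside a dyadic interval of generation $n$ containing $t$. Apply (8) to the largest jump in $J'$, with $r=\ell_n/3$. Then $U\subset J$, and we obtain
$$\tfrac12(\ell_n/\lambda)^{1/\nu}\le C\ell_n^{-1}2^{-n(1+\alpha)}.$$
Letting $n\to\infty$ gives $\alpha\le1/\nu$. As $p>1/\nu$, this proves $h_Z(t)\le1+1/\nu$.

**Proof of (b).** By (a), $E^{\rm osc}(h)$ is empty for $h\ge1/\nu$. Let $h<1/\nu$. We claim that
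$$E^{\rm osc}(h)\subset G_R(\alpha)\qquad\text{for every }\alpha>h.\tag{9}$$
Given (9), part (b) follows from Lemma 7 and Lemma 5 with $j=2$, on letting $\alpha\downarrow h$.

Let $t\in E^{\rm osc}(h)$. Since $G_R(\alpha)$ increases with $\alpha$, we may take $\alpha\in(h,p]$ so close to $h$ that $Z\in C^{1+\alpha}(t)$. Then $\Delta_t=0$. Indeed, for $0<t<1$ this holds because $Z$ is differentiable at $t$, and almost surely there is no jump at $0$ or $1$.

Suppose that $t\notin G_R(\alpha)$, so that $R(B(t,r))=O(r^\alpha)$. For $s\ne t$ close to $t$, apply (8) with $r=|s-t|$. The interval $U$ lies in $B(t,2r)$, even when $t$ is $0$ or $1$. Hence $|\Delta_s|=O(|s-t|^\alpha)$, and so
$$S(B(t,r))=M(B(t,r))+R(B(t,r))=O(r^\alpha).$$
This gives $h_Y(t)\ge\alpha>h$, a contradiction. Thus (9) holds.

**Proof of (c).** Let $0\le h\le1/\nu$. By (b), $\dim E^{\rm osc}(h)<\nu h$, so Theorem 1 gives $\dim E^{\rm cusp}(h)=\nu h$. Finally,
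$$E^{\rm cusp}(h)\subset E_Z(1+h)\subset\{t:h_Y(t)\le h\},$$
and (5) gives $\dim E_Z(1+h)=\nu h$. ∎

## References

1. P. Balança, *Fine regularity of Lévy processes and linear (multi)fractional stable motion*, Electron. J. Probab. 19 (2014), no. 101.
2. V. Beresnevich and S. Velani, *A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures*, Ann. of Math. 164 (2006), 971–992.
3. Z. Buczolich and S. Seuret, *Typical Borel measures on $[0,1]^d$ satisfy a multifractal formalism*, arXiv:1009.0639.
4. S. Eriksson-Bique, *A new Hausdorff content bound for limsup sets*, arXiv:2201.13412.
5. K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed., Wiley, 2003.
6. N. Fournier, *Finiteness of entropy for the homogeneous Boltzmann equation with measure initial condition*, Ann. Appl. Probab. 25 (2015), 860–897.
7. J. Hoffmann-Jørgensen, *Sums of independent Banach space valued random variables*, Studia Math. 52 (1974), 159–186.
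8. S. Jaffard, *The multifractal nature of Lévy processes*, Probab. Theory Related Fields 114 (1999), 207–227.
9. S. Jaffard, *On the Frisch–Parisi conjecture*, J. Math. Pures Appl. 79 (2000), 525–552.
10. L. A. Shepp, *Covering the line with random intervals*, Z. Wahrsch. Verw. Gebiete 23 (1972), 163–170.
11. L. Xu, *The multifractal nature of Boltzmann processes*, arXiv:1504.06725.
12. X. Yang, *Multifractality of jump diffusion processes*, arXiv:1502.03938.
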